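\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal E}

\title{The OTOC plateau in few-body quantum systems:\\ saturation, temperature dependence and a criterion for chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the late-time plateau of out-of-time ordered correlators (OTOCs) for a particle in a billiard or on a closed manifold, without a random matrix or eigenstate thermalization ansatz. If the classical flow is weakly mixing and the spectrum is non-resonant, then at high temperature $T$ the OTOCs of every order take their random matrix values at most times. For a relativistic particle of almost any mass this happens within a time polynomial in $T$. Examples include the stadium, Sinai billiards and all closed negatively curved manifolds. After an average over the mass, the usual OTOC needs only ergodicity and a time nearly linear in $T$. The nonrelativistic position--momentum plateau is $2mT\Var(x)$. The previously proposed law $\exp(\mathrm{const.}/T^2)$ does not hold for the normalized correlator, whose mean plateau in Gaussian ensembles is exactly independent of $T$. Chaos is detected instead by the height of the plateau. It has the random matrix value for all observables if and only if the system is quantum ergodic, and in almost every mushroom billiard it measures the chaotic fraction of phase space.
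\end{abstract}

\section{Introduction}

The out-of-time ordered correlator
\begin{equation}\label{otoc}
C(t)=\omega_T\big(|[A(t),B]|^2\big),\qquad \omega_T(X)=Z^{-1}\Tr e^{-H/T}X,
\end{equation}
is best known for its early growth \cite{mss}. With few degrees of freedom the growth is short-lived, and $C(t)$ spends most of its time near a plateau $C_\infty$. Markovi\'c and \v Cubrovi\'c \cite{mc} proposed to use this plateau as an indicator of chaos. From estimates and numerics they suggested that it behaves as $\exp(\mathrm{const.}/T^2)$ for strong chaos and as $\exp(\mathrm{const.}/T)$ for weak chaos.

The plateau has been approached from several sides. In chaotic billiards, numerics \cite{hmy} and semiclassical approximations \cite{jgw} give a value proportional to $T$. Late-time OTOCs distinguish regular from chaotic motion in numerical studies of mixed systems \cite{fortes,vm,wr}, and a related many-body diagnostic is developed in \cite{mw}. Under the eigenstate thermalization hypothesis (ETH) the plateau was computed in \cite{hbz}. Under its extension to all orders, $A(t)$ and $B$ become freely independent, which fixes all higher OTOCs \cite{fkp}. Freeness has been proposed as a signature of chaos \cite{camargo} and observed numerically in quantum maps \cite{ggw}. It has been proved for Wigner matrices \cite{ces}, whose OTOC is known in detail \cite{ceh}. We know of no derivation of the plateau from classical chaos itself. The difficulty is that for hyperbolic dynamics the quantum--classical correspondence is controlled only up to times logarithmic in the energy.

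In this paper we give such a derivation. Write $a,b$ for the classical functions corresponding to $A,B$. The random matrix value of the plateau is
\begin{equation}\label{rmt}
C_{\rm RM}=2\Var(a)\Var(b).
\end{equation}
Our results, all in the limit $T\to\infty$, are the following.
\begin{itemize}
\item For a non-resonant spectrum, $C_\infty\to C_{\rm RM}$ for all observables if and only if the system is quantum ergodic. In almost every mushroom billiard, observables in the chaotic region have $C_\infty/C_{\rm RM}\to1/\varrho$, where $\varrho$ is the chaotic fraction (Theorem~\ref{t:weak}).
\item If the flow is weakly mixing, OTOCs of all orders saturate at their random matrix values. For a relativistic particle of almost any mass this needs no spectral assumption and takes polynomial time (Theorem~\ref{t:strong}, the main result). The position--momentum plateau is then an explicit power of $T$.
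\item If the flow is ergodic, the mass-averaged OTOC reaches $C_{\rm RM}$ in a time nearly linear in $T$. In three or more dimensions this is before the Heisenberg time (Theorem~\ref{t:fast}).
\end{itemize}

The method is to bound the late-time correlator by quantities that are invariant under time evolution, and then to estimate these from the classical motion at fixed times. The second step follows the proofs of quantum ergodicity and of Zelditch's quantum weak mixing theorem \cite{zel}. Trading a time average for random phases is standard and is used in \cite{hbz,fkp}. Our Lemma~\ref{l:deph} is related to the freeness theorems of \cite{af,au} and to Popa's free independence theorem for singular abelian subalgebras \cite{popa}. The use of the mass to remove resonances comes from normal form theory for the Klein--Gordon equation \cite{bambusi,ds}.

The scope should be clear from the start. For a nonrelativistic particle, non-resonance is known only for generic metrics or potentials, and we obtain no time scale. Our high-temperature theorems do not cover the H\'enon--Heiles and BMN Hamiltonians studied in \cite{mc}. The paper is entirely analytic.

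Section~\ref{s:qm} contains two statements valid for any Hamiltonian. Section~\ref{s:rm} treats Gaussian ensembles, and Section~\ref{s:ham} treats deterministic systems. We conclude in Section~\ref{s:conc}. The longer estimates are in the appendices.

\section{OTOC in quantum-mechanical systems}\label{s:qm}

We set $\hbar=c=k_B=1$ and write $A(t)=e^{iHt}Ae^{-iHt}$ and $|X|^2=X^\dagger X$. Let $H$ have discrete spectrum, with spectral projectors $P_E$. A bar denotes the infinite-time average, so that $\bar X=\sum_EP_EXP_E$ and $C_\infty=\overline{C(t)}$.

We call $H$ \emph{non-resonant} if, for every $r$, a relation $E_1+\dots+E_r=E_1'+\dots+E_r'$ between eigenvalues holds only when the two lists agree up to order. Degenerate levels are allowed.

\subsection{An exact formula for the plateau}

Let $H$ be non-resonant and let $A,B$ be bounded and Hermitian. The terms of $A(t)XA(t)$ carry phases $e^{it(E_1-E_2+E_3-E_4)}$. A term survives the time average if $E_1=E_2$ and $E_3=E_4$, or if $E_1=E_4$ and $E_2=E_3$. Subtracting the overlap of the two cases gives
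\[
\Phi(X)\equiv\overline{A(t)XA(t)}=\bar AX\bar A+\overline{A\bar XA}-\bar A\bar X\bar A .
\]
Hence, as in \cite{hbz},
\begin{equation}\label{exact}
C_\infty=\omega_T\big(B\overline{A^2}B+\Phi(B^2)-\Phi(B)B-B\Phi(B)\big).
\end{equation}
The operator inside $\omega_T$ depends only on $A$, $B$ and the eigenspaces. The eigenvalues enter through the Boltzmann weights alone.

For $N\times N$ matrices put $\tr=N^{-1}\Tr$ and $\|X\|_2^2=\tr X^\dagger X$. With $\tr$ in place of $\omega_T$ we have
\begin{equation}\label{split}
C(t)=2\tr A(t)^2B^2-2\tr A(t)BA(t)B,
\end{equation}
and (\ref{exact}) yields
\begin{equation}\label{simple}
C_\infty=2\tr\big(\overline{A^2}\;\overline{B^2}\big)+O\big(\|\bar A\|_2+\|\bar B\|_2\big).
\end{equation}
The implied constant depends only on the operator norms $\|A\|$ and $\|B\|$.

\subsection{A bound on OTOCs of any order}

Formula (\ref{exact}) says nothing about fluctuations, finite times or higher orders. To control these, divide the spectrum of an $N\times N$ Hamiltonian into blocks $I$, with projectors $P_I$, and define
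\[
\cE(X)=\sum_IP_IXP_I,\qquad \gamma(X)^4=\sum_{I,J}\tr\big(P_JX^\dagger P_IXP_J\big)^2 .
\]
Note that $\gamma(X(t))=\gamma(X)$ for all $t$. Two lists of $r$ levels are \emph{matched} if every block contains equally many entries of each. Let $\delta_r$ be the minimum of $|E_1+\dots+E_r-E_1'-\dots-E_r'|$ over unmatched pairs of lists.

\begin{lemma}\label{l:deph}
Let $\|X_j\|\le1$ and $F(t)=\tr X_1(t)X_2\cdots X_{2k-1}(t)X_{2k}$. For all $t_0$ and $\tau>0$,
\begin{equation}\label{master}
\frac1\tau\int_{t_0}^{t_0+\tau}|F(t)|^2dt\le c_k\max_j\gamma(X_j)+\frac{2N^{4k}}{\tau\,\delta_{2k}},
\end{equation}
where $c_k$ depends only on $k$.
\end{lemma}

The proof is in Appendix~\ref{a:deph}. The first term does not involve $N$, the time or the sizes of the blocks, and this is what will allow us to use classical information.

\section{OTOC for random matrix ensembles}\label{s:rm}

Fix $A$ and $B$, and draw $H$ from the Gaussian orthogonal or unitary ensemble. As in \cite{mc}, the eigenvalue density is proportional to $\prod_{n<n'}|E_n-E_{n'}|^\beta\exp(-\sum_nE_n^2/\sigma^2)$, with Dyson index $\beta=1$ or $2$. The eigenvectors are Haar distributed and independent of the eigenvalues, and the spectrum is almost surely simple and non-resonant.

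By (\ref{exact}), $C_\infty=Z^{-1}\sum_ne^{-E_n/T}C_n$, where $C_n$ depends only on the eigenvectors. The Haar measure is invariant under permutations of the eigenvectors, so the mean $\mathbb EC_n$ does not depend on $n$. Therefore
\begin{equation}\label{flatT}
\mathbb E\,C_\infty=\mathbb E\,C_1\qquad\text{for every $N$ and every $T$.}
\end{equation}
The mean plateau has no temperature dependence. At large $N$ it tends to (\ref{rmt}), with the variances computed from $\tr$. This is the value for two freely independent operators, and it agrees with \cite{ceh}.

The origin of the law proposed in \cite{mc} can now be identified. The ensemble average there is written without the factor $1/Z$, so it computes $\mathbb E[ZC_\infty]=\mathbb EZ\cdot\mathbb EC_1$. Complete the square in $-E_n/T-E_n^2/\sigma^2$, and note that the repulsion factor grows only polynomially. This gives
\[
\log\mathbb EZ=\frac{\sigma^2}{4T^2}+O\big(\log(1/T)\big),\qquad T\to0,
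\]
which is exactly the exponent found in \cite{mc}. It belongs to the partition function. A nontrivial temperature dependence must come from the energy dependence of the eigenstates or of the observables, so we turn to deterministic systems.

\section{OTOC for weakly and strongly chaotic Hamiltonians}\label{s:ham}

\subsection{The systems and their classical limit}

The configuration space has dimension $d\ge2$. It is either a closed Riemannian manifold or a billiard, meaning a bounded domain in $\mathbb R^d$ with piecewise smooth boundary in the sense of \cite{zz}. Let $K=-\Delta+V$ and $\xi=\sqrt K$. On a closed manifold $V=0$. In a billiard we impose Dirichlet conditions and allow any bounded $V\ge0$. We consider
\[
H=K/2m\quad\text{(nonrelativistic)},\qquad H=\sqrt{m^2+K}\quad\text{(relativistic)}.
\]
The nonzero eigenvalues of $K$ are linearly independent over $\mathbb Q$ for a residual set of smooth metrics on any connected closed manifold \cite{fhl}. The same holds for a residual set of potentials in $L^\infty$ on any bounded domain \cite{ms}, and adding a constant makes $V\ge0$. Thus $K/2m$ is generically non-resonant.

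An \emph{observable} $A$ is a constant plus a classical pseudodifferential operator of order zero, with kernel supported away from the boundary. Its principal symbol $a$ is a function of the position and the direction of motion. We write $\phi_s$ for the unit-speed classical flow, $\av a$ for the normalized Liouville average, and $a_{\rm inv}$ for the average of $a$ along orbits. An observable is \emph{centered} if $\av a=0$. The flow is ergodic if $a_{\rm inv}=\av a$ for all $a$. It is weakly mixing if, for all centered $a$,
\begin{equation}\label{wm}
\frac1S\int_0^S|\av{a^*\,(a\circ\phi_s)}|^2ds\to0\qquad(S\to\infty).
\end{equation}
Weak mixing implies ergodicity. It holds for Sinai billiards \cite{sinai}, the stadium \cite{bun}, closed negatively curved manifolds \cite{anosov} and a dense $G_\delta$ set of polygons \cite{cf}.

Let $\Pi$ project onto the $N$ eigenstates $|n\rangle$ with $\xi_n\le\Lambda$. Put $\tr X=N^{-1}\Tr\Pi X$, define $\|\cdot\|_2$ as before, and write $A^s=e^{is\xi}Ae^{-is\xi}$. Our semiclassical input consists of three standard facts (see Appendix~\ref{a:cl}). As $\Lambda\to\infty$ with the $s_j$ fixed,
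\begin{equation}\label{corr}
N\sim c\Lambda^d,\qquad \|(1-\Pi)A\Pi\|_2\to0,\qquad
\tr A_1^{s_1}\cdots A_k^{s_k}\to\Big\langle\prod_ja_j\circ\phi_{s_j}\Big\rangle .
\end{equation}
Since $\Pi$ commutes with $H$, the second fact lets us replace every observable in a correlator by the matrix $\Pi A\Pi$. The error is $o(1)$ uniformly in $t$. We make this replacement from now on.

The thermal state is a mixture of these traces. With $h(\xi_n)=e^{-E_n/T}$,
\begin{equation}\label{mix}
\omega_T(X)=\int\tr X\;d\pi_T(\Lambda),\qquad d\pi_T=-Z^{-1}N(\Lambda)h'(\Lambda)\,d\Lambda .
\end{equation}
By the Weyl law, the probability measure $\pi_T$ concentrates on $\Lambda$ of order $\sqrt T$ in the nonrelativistic case and of order $T$ in the relativistic case. All the integrands we meet are bounded, so estimates for $\tr$ at such $\Lambda$ carry over to $\omega_T$.

\begin{lemma}\label{l:cl}
Divide the eigenvalues $\xi_n\le\Lambda$ into blocks of width at most $\eta$, where $\eta\to0$ as $\Lambda\to\infty$.
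\begin{itemize}
\item[(a)] If $Y$ is a finite linear combination of products $A_1^{s_1}\cdots A_k^{s_k}$ and $y$ is the corresponding classical function, then $\limsup\|\cE(Y)\|_2\le\|y_{\rm inv}\|_{L^2}$. In particular this holds for $\bar Y$.
\item[(b)] If the flow is weakly mixing and $A$ is centered, then $\gamma(A)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Within a block, $Y\mapsto Y^s$ changes each matrix element by a relative amount at most $|s|\eta$. Hence
\[
\|\cE(Y)\|_2\le\Big\|\frac1S\int_0^SY^sds\Big\|_2+S\eta\|Y\| .
\]
Let $\Lambda\to\infty$ and use (\ref{corr}). Then let $S\to\infty$ and use the mean ergodic theorem.

(b) Let $Q_x$ be the spectral projectors of $\xi$, and set $G_J(x)=P_JA^\dagger Q_xAP_J\ge0$. All the numbers $\tr G_J(x)G_J(y)$ are nonnegative. Once $\eta\le1/S$, we therefore have
\[
\gamma(A)^4\le\sqrt e\sum_J\sum_{x,y}e^{-S^2(x-y)^2/2}\tr G_J(x)G_J(y)
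=\sqrt e\int g_S(s)\,\|\cE(A^\dagger A^s)\|_2^2\,ds .
\]
Here $g_S$ is the centered Gaussian density of variance $S^2$, and we used $\sum_xe^{isx}G_J(x)=P_JA^\dagger A^sP_Je^{is\xi}$. Part (a), ergodicity and Fatou's lemma give
\[
\limsup\gamma(A)^4\le\sqrt e\int g_S(s)\,|\av{a^*(a\circ\phi_s)}|^2ds .
\]
By (\ref{wm}) the right side tends to zero as $S\to\infty$.
\end{proof}

We now fix the blocks: cut the list $\xi_1\le\dots\le\xi_N$ at every gap of length at least $N^{-2}$. Each block then has width less than $1/N$, so Lemma~\ref{l:cl} applies. The next statement is proved in Appendix~\ref{a:mass}.

\begin{lemma}\label{l:mass}
Let $H=\sqrt{m^2+K}$, with any $K$ as above. For almost every $m>0$ and every $r$, we have $\delta_r\ge N^{-6r(r+1)}$ for all sufficiently large $N$. In particular, $H$ is non-resonant.
\end{lemma}

\subsection{Weak chaos: what the plateau measures}

We call the system \emph{quantum ergodic} if $\omega_T(|\bar A-\av a|^2)\to0$ as $T\to\infty$, for every observable. For a simple spectrum this is the usual statement that a density-one sequence of eigenstates equidistributes. By Lemma~\ref{l:cl}(a), it follows from classical ergodicity.

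\begin{theorem}\label{t:weak}
Let $H$ be non-resonant and let $T\to\infty$.
\begin{itemize}
\item[(a)] $C_\infty\to C_{\rm RM}$ for all Hermitian observables $A,B$ if and only if the system is quantum ergodic.
\item[(b)] Let $U$ be an invariant set of measure $\varrho>0$ on which the flow is ergodic. Let $a,b$ be real, nonzero, centered and supported in $U$. Then all limit points of $C_\infty/C_{\rm RM}$ lie in $[1,1/\varrho]$. If a sequence of eigenstates of density $\varrho$ equidistributes in $U$, then $C_\infty/C_{\rm RM}\to1/\varrho$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Adding constants to $A$ and $B$ does not change the commutator, so we may center them. Under quantum ergodicity $\bar A$ and $\bar B$ tend to zero, while $\overline{A^2}$ and $\overline{B^2}$ tend to $\av{a^2}$ and $\av{b^2}$, all in mean square. Then (\ref{simple}) gives $C_\infty\to C_{\rm RM}$.

For the converse, let $a$ be real and centered. If $B\ge0$, then $\tr A(t)BA(t)B\ge0$, so (\ref{split}) implies
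\begin{equation}\label{upper}
C_\infty\le2\operatorname{Re}\omega_T\big(\overline{A^2}B^2\big)+o(1).
\end{equation}
Fix $c_0>\max a^2$ and $\epsilon>0$. Choose finitely many smooth functions $0\le\chi_j\le1$ on phase space, supported away from the boundary. We require disjoint supports, each of measure at most $\epsilon$, and $\sum_j\chi_j=1$ outside a set of measure $\epsilon$. Let $B_j=W_j^\dagger W_j$, where $W_j$ has symbol $(c_0-a^2)^{1/4}\chi_j$. Then
\[
\Big\|\sum_jb_j^2-(c_0-a^2)\Big\|_{L^2}\le c_0\sqrt\epsilon,\qquad
\sum_j\av{b_j}^2\le\epsilon\sum_j\av{b_j^2}\le c_0\epsilon .
\]
Sum (\ref{upper}) over the $B_j$, using the hypothesis on the left side. Letting $T\to\infty$ and then $\epsilon\to0$ gives
\[
\av{a^2}\big(c_0-\av{a^2}\big)\le c_0\av{a^2}-\limsup\omega_T\big((\overline{A^2})^2\big).
\]
Since $\omega_T(\overline{A^2})\to\av{a^2}$, this says that the quantum ergodicity condition holds for $A^2$.

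That condition depends only on the symbol, and the symbols satisfying it form a linear space. By polarization it holds for all products $aa'$ of real centered symbols. Every real symbol $f$ with small support is such a product. Indeed, take $\chi=1$ on the support of $f$, and two bumps $\psi,\psi'$ of unit average, with $\chi,\psi,\psi'$ disjointly supported. Then $f=(f-\av f\psi)(\chi-\av\chi\psi')$. A partition of unity completes the proof.

(b) We have $a_{\rm inv}=b_{\rm inv}=0$, and both $a^2/\av{a^2}$ and $b^2/\av{b^2}$ have orbit average $1_U/\varrho$. Put $W=\overline{A^2}/\av{a^2}$. By Lemma~\ref{l:cl}(a), the operators $\bar A$, $\bar B$ and $\overline{B^2}/\av{b^2}-W$ tend to zero in $\|\cdot\|_2$. So (\ref{simple}) gives
\[
C_\infty/C_{\rm RM}=\tr W^2+o(1).
\]
Now $\tr W^2\ge(\tr W)^2\to1$, and the same lemma gives $\limsup\tr W^2\le\|1_U/\varrho\|_{L^2}^2=1/\varrho$. Along a sequence that equidistributes in $U$ we have $W_{nn}\to1/\varrho$. If its density is $\varrho$, then $\tr W^2\ge N^{-1}\sum_nW_{nn}^2\ge1/\varrho-o(1)$.
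\end{proof}

The Bunimovich mushroom is a half-disk attached to a rectangular stalk. Its phase space consists of an integrable region and an ergodic region $U$, which contains all states in the stalk. Gomes \cite{gomes} proved that, for $V=0$ and almost every stalk length in $(0,2]$, a sequence of eigenstates whose density is the measure $\varrho$ of $U$ equidistributes in $U$. Combine this with Lemma~\ref{l:mass}. For almost every stalk length and mass, a relativistic particle has
\[
C_\infty\to\frac2\varrho\Var(a)\Var(b)
\]
for centered functions $a,b$ of position supported in the stalk. The plateau thus measures the chaotic fraction of phase space.

\subsection{Strong chaos: random matrix values at all orders}

We say that a $T$-dependent function $f(t)$ \emph{saturates at $f_*$ in time $\tau=\tau(T)$} if
\[
\sup_{t_0}\frac1\tau\int_{t_0}^{t_0+\tau}|f(t)-f_*|^2dt\to0\qquad(T\to\infty).
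\]
Then $f$ is close to $f_*$ during all but a vanishing fraction of every window of length $\tau$. The case $\tau=\infty$ means that the infinite-time average is taken first.

\begin{theorem}\label{t:strong}
Let the flow be weakly mixing. For any $k\ge1$ and any centered observables $A_j,B_j$, the correlator
\[
F(t)=\omega_T\big(A_1(t)B_1A_2(t)B_2\cdots A_k(t)B_k\big)
\]
saturates at zero
\begin{itemize}
\item[(a)] in time $\tau=\infty$, if $H$ is non-resonant;
\item[(b)] in any time $\tau\ge T^{41dk^2}$, if $H=\sqrt{m^2+K}$ and $m$ lies outside a null set that depends only on $K$.
\end{itemize}
In both cases, for Hermitian observables $A,B$, the OTOC $C(t)$ saturates at $2\Var(a)\Var(b)$ in the time given for $k=2$.
\end{theorem}

\begin{proof}
Rescale the observables to have norm at most one. By (\ref{mix}) and Minkowski's inequality, it is enough to bound the correlator with $\tr$ in place of $\omega_T$. Apply Lemma~\ref{l:deph} with the blocks fixed above. The first term in (\ref{master}) tends to zero by Lemma~\ref{l:cl}(b).

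In case (a) we have $\delta_{2k}>0$ for each $N$, so the second term vanishes as $\tau\to\infty$. In case (b), Lemma~\ref{l:mass} bounds the second term by
\[
2N^{4k+12k(2k+1)}/\tau\le2N^{40k^2}/\tau .
\]
This tends to zero because $N=O(T^d)$.

For the last statement, center $A$ and $B$ and use (\ref{split}). The second term there is the case $k=2$. The first saturates at $2\av{a^2}\av{b^2}$, by the case $k=1$ applied to $A^2-\av{a^2}$ and $B^2-\av{b^2}$.
\end{proof}

The vanishing of all centered alternating products is the definition of free independence. Every other mixed moment reduces to these by subtracting averages and merging neighboring factors. So each mixed moment of $A(t)$ and $B$ saturates at the value it would have if $e^{iHt}$ were a large Haar unitary matrix. This is the conclusion that \cite{fkp} draws from the full ETH. Here it holds, for example, for a relativistic particle of almost any mass in any given stadium.

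The temperature dependence becomes nontrivial for unbounded observables. Consider the kinematic OTOC of \cite{mc}, with $A=x$ and $B=p_x=-i\partial_x$. It is defined as $Z^{-1}\sum_ne^{-E_n/T}\|[x(t),p_x]|n\rangle\|^2$.

\begin{corollary}
In a billiard, under either hypothesis of Theorem~\ref{t:strong} with $k=2$, the ratio $C(t)/C_*(T)$ saturates at $1$, where
\begin{equation}\label{law}
C_*(T)=\begin{cases}2mT\Var(x),&H=K/2m,\\ 2(d+1)T^2\Var(x),&H=\sqrt{m^2+K}.\end{cases}
\end{equation}
Here $\Var(x)$ is the variance of the coordinate for the uniform distribution on the billiard.
\end{corollary}

\begin{proof}
Let $R=p_x\xi^{-1}$, so that $\|R\|\le1$. Then
\[
[x(t),p_x]|n\rangle=\xi_n[x(t),R]|n\rangle-R(\xi-\xi_n)x(t)|n\rangle .
\]
The last vector has norm at most $\|[K,x]|n\rangle\|/\xi_n\le2$. Up to an error $o(1)$ uniform in $t$, the ratio $C(t)/\omega_T(K)$ is therefore the average of $\|[x(t),R]|n\rangle\|^2$ with weights $h(\xi_n)=\xi_n^2e^{-E_n/T}$.

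Formula (\ref{mix}) applies to these weights too, with $Z$ replaced by their sum. It gives a signed measure of total mass one and bounded total variation, concentrated on the same range of $\Lambda$.

In Appendix~\ref{a:cl} we approximate $x$ and $R$ by observables, uniformly in $t$. The symbols of the approximants tend in $L^2$ to $x$ and to $p_x/|p|$, and the latter has variance $1/d$. By the proof of Theorem~\ref{t:strong}, $C(t)/\omega_T(K)$ saturates at $2\Var(x)/d$. Finally, the Weyl law gives $\omega_T(K)\sim d\,mT$ in the nonrelativistic case and $\omega_T(K)\sim d(d+1)T^2$ in the relativistic case.
\end{proof}

The first line of (\ref{law}) proves, for generic bounded potentials, the linear law found in \cite{hmy,jgw}, and gives its coefficient.

\subsection{Saturation before the Heisenberg time}

The exponent in Theorem~\ref{t:strong}(b) is very large. For the usual OTOC a much shorter time suffices if we also average over the mass.

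\begin{theorem}\label{t:fast}
Let the flow be ergodic and let $H=\sqrt{\nu m_0^2+K}$, where $0<m_0=o(T)$. If $\tau\ge T^{3+\epsilon}/m_0^2$ for some fixed $\epsilon>0$, then for Hermitian observables $A,B$
\[
\int_1^2d\nu\;\frac1\tau\int_0^\tau C(t)\,dt\to2\Var(a)\Var(b)\qquad(T\to\infty).
\]
\end{theorem}

Taking $m_0=T^{1-\epsilon}$ gives $\tau=T^{1+3\epsilon}$. The Heisenberg time, which is the inverse level spacing at the thermal energy, is of order $T^{d-1}$. For $d\ge3$ and small $\epsilon$, the plateau is therefore reached before the dynamics can resolve individual levels.

\begin{proof}
Since $m_0=o(T)$, the Boltzmann weights agree with the massless ones up to a uniform factor $1+o(1)$. So we may work with $\tr$ at $\Lambda\asymp T$, independently of $\nu$. Center $A$ and $B$. Because $C(t)$ is bounded, we may also replace the uniform average by one with a smooth weight $w(t/\tau,\nu)$ compactly supported in $(0,1)\times(1,2)$.

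\emph{Removing low frequencies.} Let $\chi\in C_c^\infty(-2,2)$ equal one on $[-1,1]$, and put $f(\omega)=\chi(\eta\omega)-\chi(\omega/\eta)$ for small $\eta>0$. For a centered observable $X$, let $X_f$ have matrix elements $f(\xi_n-\xi_{n'})X_{nn'}$. Equivalently, $X_f=\int\check f(s)X^sds$, so $\|X_f\|$ is bounded independently of $\eta$. By (\ref{corr}), the spectral theorem for the flow and ergodicity,
\[
\lim_{\eta\to0}\limsup_{\Lambda\to\infty}\|X-X_f\|_2=0 .
\]
We may also discard the states with $\xi_n<\eta\Lambda$, which form a fraction $O(\eta^d)$. Both changes cause errors in (\ref{split}) that are small uniformly in $t$ and $\nu$. We now keep $\eta$ fixed. All remaining matrix elements connect levels with $E_n\asymp\Lambda$ and $|E_n-E_{n'}|\asymp1$.

Applied to $X=A^2-\av{a^2}$, this shows that the first term of (\ref{split}) averages to $2\av{a^2}\av{b^2}$.

\emph{The four-point term.} It is a sum of at most $N^4$ bounded terms, with phases $e^{it\Omega}$ and $\Omega=E_1-E_2+E_3-E_4$. The differences $u=E_2-E_1$ and $v=E_4-E_1$ satisfy $|u|,|v|\asymp1$, and $E_3-E_1=u+v+\Omega$. For $g(E)=E^{1-2\ell}$ with $\ell\ge1$, Taylor expansion about $E_1$ gives
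\[
g(E_1)-g(E_2)+g(E_3)-g(E_4)=g''(E_1)\,uv+O\big(\Lambda^{-2\ell}|\Omega|+\Lambda^{-2\ell-2}\big).
\]
The derivative $\partial_\nu^\ell E$ is a nonzero constant times $m_0^{2\ell}E^{1-2\ell}$. With $\kappa=m_0^2/\Lambda^3$ we obtain
\begin{equation}\label{deriv}
|\partial_\nu^\ell\Omega|\le C_\ell(|\Omega|+\kappa),\qquad |\partial_\nu\Omega|\ge c\kappa-C|\Omega| .
\end{equation}
Thus wherever $\Omega$ nearly vanishes, its derivative in the mass does not.

By the first bound and Gr\"onwall's inequality, $|\Omega(\nu)|+\kappa$ is comparable to $\Gamma=|\Omega(1)|+\kappa$ throughout $[1,2]$. Consider the function $s\,\Omega(\nu)/\Gamma$ on the support of $w(s,\nu)$. By (\ref{deriv}), all its derivatives are bounded and its gradient is bounded below, uniformly in the four levels. Repeated integration by parts gives
\[
\iint w(s,\nu)\,e^{i\tau s\Omega(\nu)}\,ds\,d\nu=O\big((\tau\kappa)^{-j}\big)\qquad\text{for every }j .
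\]
Since $\tau\kappa\ge cT^\epsilon$ and $N=O(T^d)$, the whole sum tends to zero. Letting $\eta\to0$ finishes the proof.
\end{proof}

\section{Discussion and conclusions}\label{s:conc}

The suggestion of \cite{mc} that the OTOC plateau detects few-body chaos is correct, but the information lies in its height. For the bounded observables in Theorems~\ref{t:weak}(b) and \ref{t:strong}, the plateau tends to a constant at high temperature in the mushroom and in the stadium alike. The two systems are distinguished by the ratio $C_\infty/C_{\rm RM}$, which tends to $1/\varrho$ in one and to $1$ in the other. For the kinematic OTOC, the power of $T$ in (\ref{law}) is set by the dispersion relation.

The plateau is a property of the eigenstates. Level repulsion enters none of the proofs, and Theorem~\ref{t:fast} shows that the plateau can be established before the levels are resolved. A positive Lyapunov exponent is not needed either, since Theorem~\ref{t:strong} covers weakly mixing polygons.

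Several questions remain open. We cannot treat a specified nonrelativistic billiard without a potential, because we cannot exclude resonances in its spectrum. For hyperbolic systems saturation is expected soon after the Ehrenfest time \cite{jgw}, which is much shorter than any time obtained here. Finally, our classical input is qualitative, so we have no rate of convergence in $T$. Quantitative mixing estimates in Lemma~\ref{l:cl} would be the natural way to obtain one.

\appendix

\section{Proof of Lemma~\ref{l:deph}}\label{a:deph}

\emph{Reduction to random phases.} Expand $|F(t)|^2$ in the energy basis. There are $N^{4k}$ terms of modulus at most one. Each has a phase $e^{it\Omega}$, where $\Omega$ is the difference of the sums of two lists of $2k$ levels. An unmatched term averages to at most $2/(\tau\delta_{2k})$, which accounts for the second term of (\ref{master}).

Let $D=\sum_Ie^{i\theta_I}P_I$, with independent uniform phases. The sum of the matched terms is exactly $\mathbb E_\theta|F_\theta|^2$, where $F_\theta$ is obtained from $F(t)$ by conjugating each $X_{2j-1}(t)$ with $D$. Since $\gamma$ is invariant under time evolution, it remains to show that
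\[
\mathbb E_\theta\big|\tr DX_1D^\dagger X_2\cdots DX_{2k-1}D^\dagger X_{2k}\big|^2\le c_k\gamma,\qquad\gamma=\max_j\gamma(X_j),
\]
for arbitrary matrices with $\|X_j\|\le1$.

\emph{Partitions.} Expand every $D$ and $D^\dagger$ in projectors. This places a block label at each of $4k$ positions, arranged on two loops, one for each trace. A labeling survives the phase average if every label comes equally often from $D$ and from $D^\dagger$. This condition depends only on the partition of the positions into classes of equal labels, and it excludes classes with one element.

For a partition $\sigma$, let $S_\sigma$ be the product of the two traces, summed over all labelings that are constant on each class. Different classes may now carry the same label. By M\"obius inversion, the phase average is a linear combination of the $S_\sigma$ for partitions without one-element classes. The coefficients depend only on $k$. We show that $|S_\sigma|\le\gamma$.

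\emph{A shortest arc.} On the first loop, choose a shortest arc whose two endpoints lie in the same class. The whole loop, from a position back to itself, is allowed. Let $J_0$ be the label of the endpoints and $J_1,\dots,J_l$ the labels inside the arc, with $l\ge0$. By minimality these belong to distinct classes. Each interior class therefore has another position outside the arc. Renaming the matrices on the arc $Y_0,\dots,Y_l$, we can write
\[
S_\sigma=\sum_{\mathbf J}\tr\Gamma_{\mathbf J}R_{\mathbf J},\qquad
\Gamma_{\mathbf J}=P_{J_0}Y_0P_{J_1}Y_1\cdots P_{J_l}Y_lP_{J_0}.
\]
Here $R_{\mathbf J}$ is $P_{J_0}$ times the rest of the first loop, times the second trace, summed over the labels of all other classes. Each of $J_0,\dots,J_l$ occurs in $R_{\mathbf J}$. By the Cauchy--Schwarz inequality, it suffices to prove
\begin{equation}\label{two}
\sum_{\mathbf J}\|R_{\mathbf J}\|_2^2\le1,\qquad\sum_{\mathbf J}\|\Gamma_{\mathbf J}\|_2^2\le\gamma^2 .
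\end{equation}

\emph{The first bound.} For independent copies $D_i$ of $D$,
\[
\sum_IP_I^{\otimes q}=\mathbb E\big[D_1\otimes D_1^\dagger D_2\otimes\dots\otimes D_{q-2}^\dagger D_{q-1}\otimes D_{q-1}^\dagger\big].
\]
The sum over each of the other classes is thus an average over insertions of unitaries. By convexity we may fix these unitaries. All projectors left in $R_{\mathbf J}$ then carry labels from $\mathbf J$.

Replace each of these projectors by its own independent copy of $D$. The result is a matrix-valued function of the phases with norm at most one. The $R_{\mathbf J}$ are Fourier coefficients of this function. They belong to distinct Fourier modes, because every $J_i$ occurs. Bessel's inequality gives the first bound in (\ref{two}).

\emph{The second bound.} If $l=0$, the sum is $\tr|\cE(Y_0)|^2\le(\tr|\cE(Y_0)|^4)^{1/2}\le\gamma^2$. If $l\ge1$, put
\[
G_{J_0J_l}=\sum_{J_1,\dots,J_{l-1}}\big|P_{J_0}Y_0P_{J_1}\cdots Y_{l-1}P_{J_l}\big|^2 .
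\]
Summing successively over $J_0,J_1,\dots$ and using $Y_i^\dagger Y_i\le1$ shows that $\sum_{J_0}G_{J_0J_l}\le P_{J_l}$. Since $G_{IJ}\ge0$, it follows that $\sum_{I,J}\tr G_{IJ}^2\le\sum_{I,J}\tr G_{IJ}\le1$. Therefore
\[
\sum_{\mathbf J}\|\Gamma_{\mathbf J}\|_2^2=\sum_{I,J}\tr\big(G_{IJ}\,P_JY_lP_IY_l^\dagger P_J\big)
\le\Big(\sum_{I,J}\tr(P_JY_lP_IY_l^\dagger P_J)^2\Big)^{1/2}=\gamma(Y_l)^2 .
\]
This proves (\ref{two}) and the lemma. \qed

\section{Proof of Lemma~\ref{l:mass}}\label{a:mass}

Let $\mu=m^2$ range over a compact interval in $(0,\infty)$. Constants may depend on this interval, on $r$ and on $K$. Take an unmatched pair of lists, and let $x_i,y_i$ be the corresponding eigenvalues of $K$. They are $O(N)$ by the Weyl law. We have
\[
\Omega(\mu)=\sum_{i=1}^r\big(\sqrt{\mu+x_i}-\sqrt{\mu+y_i}\big)=\frac12\int_0^\infty\frac{n(s)\,ds}{\sqrt{\mu+s}},
\]
where $n(s)=\#\{i:x_i>s\}-\#\{i:y_i>s\}$. Because the lists are unmatched, $|n|\ge1$ throughout some gap between blocks. In the variable $s=\xi^2$ this gap has length at least $cN^{-2}$.

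The integer-valued function $n$ starts and ends at zero and makes at most $2r$ unit steps. It therefore changes sign $L\le r-1$ times, say at $s_1,\dots,s_L$. With $p(s)=\prod_j(s-s_j)$, the product $np$ has constant sign. The modulus of a monic polynomial of degree $L$ has integral at least $c_L\lambda^{L+1}$ over any interval of length $\lambda$. Hence
\[
\Big|\int n(s)p(s)(\mu+s)^{-L-1/2}ds\Big|\ge cN^{-2(L+1)}N^{-L-1/2}.
\]
On the other hand,
\[
\frac{p(s)}{(\mu+s)^L}=\prod_j\Big(1-\frac{\mu+s_j}{\mu+s}\Big)=\sum_{\ell=0}^L\frac{b_\ell}{(\mu+s)^\ell},\qquad|b_\ell|\le CN^\ell .
\]
So the integral is a combination of $\Omega,\Omega',\dots,\Omega^{(L)}$ with coefficients $O(N^L)$. We conclude that, for every $\mu$,
\[
\max_{0\le\ell\le r-1}|\Omega^{(\ell)}(\mu)|\ge\alpha\equiv cN^{-4r}.
\]

The derivatives of $\Omega$ of orders $1$ to $r$ are bounded by a constant. We can thus divide the $\mu$-interval into $O(1/\alpha)$ pieces, on each of which one fixed derivative of order at most $r-1$ has modulus at least $\alpha/2$. We use the standard sublevel estimate \cite{ccw}: if $|f^{(\ell)}|\ge\alpha/2$ on an interval and $\ell\ge1$, then $\{|f|\le\epsilon\}$ has measure at most $C_\ell(\epsilon/\alpha)^{1/\ell}$. For $\ell=0$ and $\epsilon<\alpha/2$ that set is empty. Taking $\epsilon=N^{-6r(r+1)}$, we find for large $N$
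\[
\big|\{\mu:|\Omega(\mu)|\le\epsilon\}\big|\le C\alpha^{-1}(\epsilon/\alpha)^{1/r}\le CN^{-2r-2}.
\]
There are at most $N^{2r}$ pairs of lists, so the excluded set of $\mu$ has measure $O(N^{-2})$. The Borel--Cantelli lemma, applied for each $r$ and for countably many intervals, proves the bound on $\delta_r$.

Two fixed lists that differ as multisets are unmatched for all large $N$, because the block widths tend to zero. This gives non-resonance. \qed

\section{Details of the classical limit}\label{a:cl}

\emph{The relations (\ref{corr}).} The first is the Weyl law. For the second, $[K,A]$ is bounded from $H^1$ to $L^2$, so for $\xi_n>0$
\[
\|(\xi-\xi_n)A|n\rangle\|\le\xi_n^{-1}\|[K,A]|n\rangle\|\le C .
\]
Hence $\|(1-\Pi)A|n\rangle\|\le\min\{\|A\|,C/(\Lambda-\xi_n)\}$. By the Weyl law, the mean square of this over $n\le N$ tends to zero.

For the third, let $V=0$. We use two results, which are classical on closed manifolds and are established for billiards in \cite{zz} (see also the appendix of \cite{dz}).
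\begin{itemize}
\item The local Weyl law: $\tr A\to\av a$ for every observable.
\item Egorov's theorem: fix $s$, and suppose that the orbits through the microsupport of $A$ make only finitely many transversal reflections at smooth boundary points up to that time, and end in the interior. Then $A^s$ is an observable with symbol $a\circ\phi_s$, up to a compact operator.
\end{itemize}
The admissible points form an open set of full measure. By the local Weyl law, any observable is approximated in $\|\cdot\|_2$ by admissible ones of bounded norm. Such errors can be moved through a product, because
\begin{equation}\label{pull}
\|XY\|_2\le\|X\|_2\|Y\|+\|X\|\,\|(1-\Pi)Y\Pi\|_2 .
\end{equation}
Compact operators vanish in $\|\cdot\|_2$ as $\Lambda\to\infty$, so the third relation follows.

For bounded $V\ge0$ in a billiard, write $\xi_0=\sqrt{-\Delta}$. The difference
\[
\xi-\xi_0=\frac1\pi\int_0^\infty\sqrt s\,(-\Delta+s)^{-1}V(K+s)^{-1}ds
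\]
is compact, and hence so is $e^{is\xi}-e^{is\xi_0}$. Moreover $\|(\xi_0-\xi_n)|n\rangle\|\le C$. By the argument above, the projectors $\Pi$ for $\xi$ and $\xi_0$ differ by $o(\sqrt N)$ in Hilbert--Schmidt norm. The limits are therefore unchanged.

\emph{Approximating $x$ and $R$.} Let $0\le\chi\le1$ be a smooth function of position, supported in the interior of the billiard. Put $A=\chi x$ and $B=\chi\,(p_x/|p|)\,\chi$, where the Fourier multiplier on $\mathbb R^d$ is smoothed near $p=0$. The local Weyl law gives $\|x-A\|_2^2\to\av{(1-\chi)^2x^2}$.

Let $\psi_n$ be the eigenfunctions. We have $\|(p^2-\xi_n^2)\chi\psi_n\|=O(\xi_n)$, so $\|(|p|-\xi_n)\chi\psi_n\|=O(1)$. It follows that $B\psi_n=\chi^2R\psi_n+O(1/\xi_n)$. Integration by parts gives
\[
\|(1-\chi^2)R\psi_n\|^2\le\xi_n^{-2}\int(1-\chi^2)|\nabla\psi_n|^2=1-\int\chi^2|\psi_n|^2+o(1).
\]
Thus $\limsup\|R-B\|_2^2\le1-\av{\chi^2}$. All four operators are bounded independently of $\chi$. By (\ref{pull}),
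\[
\limsup_{\Lambda\to\infty}\;\sup_t\big\|[x(t),R]-[A(t),B]\big\|_2\to0\qquad\text{as }\chi\uparrow1,
\]
which is the approximation used in the Corollary.

\end{document}
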